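\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\leftrightarrow}

\title{A short proof of the basis criterion\\for categories of affine Brauer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbier and Schelstraete gave a criterion, in terms of critical branchings, for a linear monoidal category to have the basis of the affine Brauer category. We prove it by a single induction on words, without rewriting modulo interchange and without classifying overlaps. We then deduce the accompanying Gröbner property. The original statement needs two corrections: an odd dot requires one more family of branchings, and the termination order must be adjusted.
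\end{abstract}

\section{Introduction}

A linear monoidal category given by generators and relations usually has an evident spanning set of diagrams. Linear independence is harder. It is traditionally proved by means of a representation, as for the affine Brauer category \cite{RS}.
\begin{quote}
\textsc{Problem:} decide from the relations alone whether a category generated by a crossing, a cap, a cup and a dot has the basis of the affine Brauer category.
\end{quote}
Barbier and Schelstraete \cite{BS} gave the following answer (see Theorem~\ref{main}).
\begin{quote}
\textsc{Main Theorem:} it does exactly when the ambiguities in an explicit list, the \emph{critical branchings}, can be resolved.
\end{quote}
Their proof, the only one we know of, shows that a reduction algorithm is confluent modulo the interchange law. It rests on the rewriting theory of \cite{Sc} and on global ``traffic rules'', defined with the normal forms of \cite{DV}. All overlaps must be classified, including families that contain an arbitrary subdiagram, and one must then control how the traffic rules depend on the context.

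We prove the basis theorem without such an algorithm. We regard a diagram as a word, and show that any two ways of simplifying it agree. By induction this is known for every proper factor, and three ideas do the rest.
\begin{enumerate}
\item[(i)] Bubbles, and dots on open strands, can be slid out of the word.
\item[(ii)] A word without caps is controlled by its possible first letters, as in the symmetric group.
\item[(iii)] In any other word we may lift the cups or lower the caps. The first procedure respects every relation except the interchange of two cups, and the second every relation except the interchange of two caps. The two procedures agree, so they respect all relations. A case check is needed only when there is a single cup or a single cap.
\end{enumerate}

The ground ring and the grading are arbitrary, and the zigzag scalars need not be invertible. Two points of the statement in \cite{BS} have to be corrected. For an odd dot the criterion is false unless one family of branchings is added; for an even dot, and so for ordinary monoidal categories, nothing is added. Also, the order proposed there does not decrease under every cap slide, and we adjust it.

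\paragraph{Organization.}
Section~\ref{sec:coh} sets up the induction, Section~\ref{sec:def} states the Main Theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:ex} shows that both corrections are needed. Appendix~\ref{app} is used only for the Gröbner property and the converse.

\paragraph{A note on the literature.}
The rewriting systems and the critical branchings are due to \cite{BS}; the case without cups and caps is due to Elias \cite{El}. Resolving ambiguities modulo lower relations goes back to Bergman \cite{Be}, and graphs of words with cells attached to Squier \cite{SOK}. Step (ii) adapts the classical treatment of reduced words \cite{Ti,De,GGM}; see \cite{HMP} for connectedness in the case of matchings. Step (iii) uses the triangular factorization of Brauer diagrams \cite{SS}, and our blocks are essentially the elementary cups of \cite{Ba}. Playing two one-sided procedures against each other is borrowed from the usual proof of the basis theorem for Hecke algebras \cite[\S\S7.1--7.3]{Hu}. For another recent rewriting approach to bases, see \cite{GLM}. None of these results is assumed.

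\section{Coherent presentations}\label{sec:coh}

\subsection{Words}

Fix a commutative ring $\Bbbk$, an abelian group $G$ and a bicharacter $\mu\colon G\times G\to\Bbbk^\times$ with $\mu(\alpha,\beta)\mu(\beta,\alpha)=1$. We write $\mu(f,g)$ for its value on the degrees of $f$ and $g$.

Objects are natural numbers and generators are homogeneous. A \emph{letter} is a generator with identity strands on both sides. Its \emph{position} is one more than the number of strands on its left. A \emph{word} is a composable sequence of letters, written from top to bottom, and a \emph{factor} is a consecutive subword. Consecutive letters $g,h$ are \emph{beside} each other if one lies entirely to the left of the other. They then satisfy the \emph{interchange} relation $gh=\mu(g,h)hg$, where the notation suppresses any change of position.

Let $B$ be a $G$-graded algebra in which $bb'=\mu(b,b')b'b$. Let $F$ be the free left $B$-module on words, with composition extended by $wb=\mu(w,b)bw$.

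\subsection{Paths and cells}

Give each generator a positive \emph{weight} in a well-ordered commutative monoid in which addition is strictly monotone. Weights add along words, so a proper factor is lighter than the whole word.

Suppose we are given homogeneous relations, including all interchanges, of two kinds:
\[
\text{\emph{moves} }\ r-\lambda r'-v,\qquad\qquad\text{\emph{collapses} }\ r-v.
\]
Here $r,r'$ are words of equal weight, $\lambda\in\Bbbk^\times$, and $v\in F$ involves only lighter words. Every relation remains a relation when strands are added on the right; it is \emph{local} if strands may also be added on the left.

Form a graph whose vertices are the words and an extra vertex $*$. A move gives an edge $yrz\m yr'z$, and a collapse gives an edge $yrz\to*$. The factor $r$ (or $r'$) is the \emph{site} of the edge. Let $J\subset F$ be the $B$-span of the relations of all edges, and $J_{<\omega}$ the span for the edges of weight less than $\omega$.

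A \emph{path} is a sequence of moves, in either direction, possibly followed by one collapse. Telescoping attaches to a path from $w$ to $w'$ a relation $w-\lambda w'-v$, where we read $*$ as $0$. Two paths of weight $\omega$ with the same ends are \emph{equivalent} ($\simeq$) if their relations agree modulo $J_{<\omega}$. They then form a \emph{cell}. Equivalence is preserved by concatenation and by adding letters above and below.

In the next lemma, a path that has reached $*$ ignores whatever follows it.

\begin{lemma}\label{formal}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Squares.)} Paths in disjoint factors commute up to equivalence.
\item[(b)] Paths of interchanges with the same ends, which permute the letters in the same way, are equivalent.
\item[(c)] \emph{(Prisms.)} Let a letter $g$ lie beside the site of an edge $e$, and on its right if $e$ is not local. Then $e$ commutes, up to equivalence, with interchanging $g$ past the site.
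\end{enumerate}
\end{lemma}

\begin{proof}
(a) For relations $r-t$ and $r'-t'$ and any word $y$,
\[(r-t)yr'+ty(r'-t')=ry(r'-t')+(r-t)yt',\]
and the lighter terms of $t$ and $t'$ contribute elements of $J_{<\omega}$.
(b) The scalar depends only on the permutation.
(c) By homogeneity, $g(r-t)-\mu(g,r)(r-t)g$ is the sum of the relations that move $g$ past the terms of $r-t$. Those for the lighter terms lie in $J_{<\omega}$. When $e$ is an interchange, (b) also allows $g$ to lie between its two letters.
\end{proof}

\subsection{Coherence}

Suppose that certain words are called \emph{reduced}, and that each has a \emph{shape} which determines its weight. Assume that moves preserve reducedness and shape, and that no collapse starts at a reduced word. Choose one reduced word of each shape. The \emph{terminal} of a word is the chosen word of its shape if it is reduced, and $*$ otherwise.

\begin{definition}
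A word is \emph{coherent} if every word joined to it by moves, or having the same shape, has a path to its terminal that is unique up to equivalence.
\end{definition}

This does not depend on the choice of terminals.

\begin{proposition}\label{basis}
If all words are coherent, the chosen reduced words form a $B$-basis of $F/J$.
\end{proposition}

\begin{proof}
Define a $B$-linear map $N$ by induction on weight. If a path from $w$ to its terminal $t$ has relation $w-\lambda t-v$, put $N(w)=\lambda t+N(v)$. If $N$ kills $J_{<\omega}$, then in weight $\omega$ this is independent of the path. Taking a path that starts with a given edge shows that $N$ kills the relation of that edge. Thus $N$ kills $J$ and fixes the chosen words, and $w-N(w)\in J$.
\end{proof}

To prove coherence we choose a path $\pi(w)$ from each word to its terminal, with $\pi(*)$ empty. An edge $e$ from $w$ to $w'$ is \emph{good} if $\pi(w)\simeq e\,\pi(w')$. If all edges are good, the words are coherent. We constantly use the following consequence of the definition: \emph{if all edges of a cell except one are good, then so is that one.}

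\section{Rewriting systems of affine Brauer type}\label{sec:def}

We recall the setting of \cite[Section~3]{BS} in the language of words.

\subsection{Terminology}

The generators are the crossing $s\colon2\to2$, the cap $a\colon2\to0$, the cup $u\colon0\to2$ and the dot $x\colon1\to1$. A subscript gives the position. The \emph{flip} of a word reverses it and exchanges $a$ with $u$. Put $\Delta_k=a_1x_1^ku_1$. A \emph{bubble} with label $k$ is a closed strand of this form with nothing inside it.

A word is \emph{reduced} if it has no closed strand, no strand crosses itself or has two critical points (cups or caps), and no two strands cross twice. Its \emph{shape} is the matching of its endpoints, together with the number of dots on each strand.

Fix $X\subset\mathbb N_{>0}$. Let $B$ be generated by elements $b_k$ $(k\in X)$ of degree $\deg\Delta_k$, subject to $b_kb_l=\mu(b_k,b_l)b_lb_k$. It acts on hom-spaces by placing bubbles on the far left. A graded-monoidal category with these generators is \emph{of affine Brauer type with $X$-bubbles} if any choice of one reduced word of each shape gives $B$-bases of its hom-spaces. (In \cite{BS} this is asked only for words whose dots sit at endpoints. Our converse uses only such words.)

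\subsection{Rewriting}

Order the pairs $(c,d)=(\text{number of crossings},\text{number of dots})$ lexicographically. Compare finite multisets at the largest element whose multiplicities differ. Write $w\rhd y$ in two cases:
\begin{itemize}
\item $y$ has smaller $(c,d)$ than $w$;
\item they have the same $(c,d)$, they agree once dots and bubbles are erased, and $y$ has the smaller multiset of bubble labels.
\end{itemize}

A \emph{rewriting system of affine Brauer type} $S$ consists of homogeneous rules
\begin{gather}
s_1s_2s_1\to\lambda s_2s_1s_2+v,\qquad a_2s_1\to\lambda a_1s_2+v,\qquad s_1u_2\to\lambda s_2u_1+v,\label{r1}\\
s_1s_1\to v,\qquad a_1s_1\to v,\qquad s_1u_1\to v,\qquad a_1u_2\to\zeta,\qquad a_2u_1\to\zeta',\label{r2}\\
\begin{gathered}
x_1s_1\to\lambda s_1x_2+v,\qquad x_2s_1\to\lambda s_1x_1+v,\\
a_1x_2\to\lambda a_1x_1+v,\qquad x_1u_1\to\lambda x_2u_1+v,
\end{gathered}\label{r3}\\
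1\otimes\Delta_k\to\lambda\,\Delta_k\otimes1+L_k\quad(k\ge0),\qquad\Delta_k\to E_k\quad(k\notin X).\label{r4}
\end{gather}
Here $\zeta,\zeta'\in\Bbbk$. Each $\lambda$ is a unit and each $v$, $L_k$, $E_k$ is a combination of words $\rhd$-below the source; all depend on the rule. The rules \eqref{r1} are the \emph{braid move}, \emph{cap slide} and \emph{cup slide}.

The system also contains the reverses of the dot slides \eqref{r3} and of the bubble slides. Finally it contains three composite rules, each a reversed slide followed by a rule of \eqref{r2}:
\begin{equation}\label{r5}
a_1s_2s_1\m a_2s_1s_1\to\cdots,\qquad s_1s_2u_1\m s_1s_1u_2\to\cdots,\qquad a_1s_2u_1\m a_1s_1u_2\to\cdots.
\end{equation}
We call \eqref{r1}, \eqref{r2} and \eqref{r5} \emph{non-affine}. The category $\cC$ presented by $S$ is the $\Bbbk$-span of words, modulo interchanges and these rules in all contexts.

\subsection{Traffic rules}

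A choice of \emph{traffic rules} orients each open strand, in a way that depends only on the matching. It also marks a \emph{stop cup} on each closed strand, and the strand is oriented to pass this cup from left to right. We need only two properties of the marking in \cite{BS}. It depends only on the undotted connected component up to interchange. Moreover, each component has a word in which every stop cup is the lowest letter of its strand.

The subsystem $T$ permits the following steps, up to interchange:
\begin{itemize}
\item all non-affine rules, and all evaluations $\Delta_k\to E_k$;
\item dot slides along the orientation, except through a stop cup;
\item bubble slides that lower the \emph{depth}, the least number of strands to be crossed to reach the leftmost region.
\end{itemize}
For an interchange-invariant order $\succ$ on words, $(S,T,\succ)$ is a \emph{monoidal Gröbner system} if three conditions hold: $\succ$ is well-founded and each step of $T$ replaces a word by smaller ones; $T$ is confluent modulo interchange; and the steps of $T$ imply all relations of $S$.

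\subsection{Statement of the Main Theorem}

Each word below admits two overlapping steps. These are the \emph{critical branchings}.
\begin{enumerate}
\item[(N)] The following words and their flips:
\begin{gather*}
s_1s_1s_1,\quad s_1s_1u_1,\quad s_1s_2s_1s_1,\quad s_1s_2s_1u_i\ (i\le3),\quad s_1s_2u_1u_1,\\
s_1s_2s_1s_3s_2s_1,\quad a_1a_1u_2,\quad a_2s_1u_i\ (i\le3),\quad a_2s_1s_3u_2.
\end{gather*}
\item[(D)] The following words, oriented so that the dots move into the rest of the word:
\begin{gather*}
s_1s_1x_i\ (i\le2),\quad s_1s_2s_1x_i\ (i\le3),\quad a_2s_1x_i\ (i\le2),\quad x_1s_1u_2,\quad s_1x_1u_2,\\
a_1x_1u_2,\quad a_2x_1u_1,\quad a_1s_1x_1,\quad x_1s_1u_1,\quad x_1s_1x_1.
\end{gather*}
\item[(B)] For $k\notin X$, the word $1\otimes\Delta_k$. For $k\in X$, the words $s\otimes\Delta_k$, $a(1\otimes\Delta_k\otimes1)$ and $(1\otimes\Delta_k\otimes1)u$.
\item[(B$'$)] For $k\in X$, the word $x\otimes\Delta_k$, where the bubble slides above or below the dot.
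\item[(E)] For $k\ge0$, the words $a_1x_2^ks_1u_1$, $a_1s_2x_1^ks_1u_2$ and $\Delta_{k+1}$. In the last, one branch is empty, and the other exceptionally slides one dot through the stop cup.
\end{enumerate}

Let $w$ be one of these words. The \emph{leading term} of a branch is its term that is not $\rhd$-below $w$, if there is one. The branching is \emph{resolvable} if the two branches can be continued, by interchanges and permitted steps on their leading terms, until their difference is a combination of relations involving only words $\rhd$-below $w$.

\begin{theorem}[Main Theorem]\label{main}
Let $\cC$ be presented by a rewriting system of affine Brauer type $S$. The following are equivalent.
\begin{enumerate}
\item[(i)] The critical branchings are resolvable.
\item[(ii)] $\cC$ is of affine Brauer type with $X$-bubbles.
\item[(iii)] For every choice of traffic rules, $(S,T,\succ)$ is a monoidal Gröbner system, where $\succ$ is the order of Proposition~\ref{order}.
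\end{enumerate}
If $\mu(x,x)=1$, the family \textup{(B$'$)} may be omitted from \textup{(i)}.
\end{theorem}

Apart from (B$'$), our list is contained in that of \cite{BS}. The hypothesis there is ``$\rhd$-tamed preconfluence'': the leading terms are rewritten until they agree or vanish, and the remaining terms are related through words $\rhd$-below the source. This gives resolvability at once.

\section{Coherence in affine Brauer type}\label{sec:proof}

In Sections \ref{sec:prelim}--\ref{sec:local} we assume (i), without (B$'$) if $\mu(x,x)=1$.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Bubbles as letters}

Add generators $o_k\colon0\to0$ of degree $\deg\Delta_k$, the \emph{bubble letters}. Words containing them are not reduced. The weight of a word is
\[
(c,\ d,\ \text{number of cups and caps},\ \text{multiset of labels of bubble letters}),
\]
ordered lexicographically, where $o_k$ contributes $k$ to $d$.

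Let $y$ be a word whose closed strands are all bubbles. Interchange the cup and the dots of each bubble up to its cap, and replace the bubble by a bubble letter. This gives a scalar multiple $\kappa(y)$ of a word. On other words let $\kappa$ be the identity.

The moves are the interchanges, \eqref{r1}, \eqref{r3} and $1\otimes o_k-\lambda\,o_k\otimes1-\kappa(L_k)$. The collapses are \eqref{r2} and
\[
\Delta_k-o_k,\qquad o_k-\kappa(E_k)\quad(k\notin X),\qquad o_k-b_k\quad(k\in X).
\]
All are local except the last, which is imposed only in position $1$.

The difference $y-\kappa(y)$ is a combination of local relations no heavier than $y$. Hence each rule of $S$ follows from local relations with no larger $(c,d)$. Conversely, the new relations hold in $\cC$ when $o_k$ and $b_k$ are read as bubbles. So $F/J\cong\cC$, and by Proposition~\ref{basis} it suffices to prove that all words are coherent.

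\subsubsection{Critical branchings as cells}

We write $\sim$ for a path of interchanges.

\begin{lemma}\label{cells}
The following are cells, with any strands added on either side. So are the flips of \textup{(C1)--(C6)}. In \textup{(C4)}, a digit $i$ stands for $s_i$.
{\small\allowdisplaybreaks
\begin{gather}
*\leftarrow s_1s_1s_1\to*,\qquad*\leftarrow s_1s_1u_1\to*,\qquad*\leftarrow a_1a_1u_2\sim a_1a_3u_2\to*\tag{C1}\\[1ex]
\begin{gathered}
*\leftarrow s_1s_2s_1s_1\m s_2s_1s_2s_1\m s_2s_2s_1s_2\to*\\
*\leftarrow s_1s_1s_2s_1\m s_1s_2s_1s_2\m s_2s_1s_2s_2\to*\\
*\leftarrow s_1s_2s_1u_1\m s_2s_1s_2u_1\m s_2s_1s_1u_2\to*\\
*\leftarrow s_1s_2s_2u_1\m s_1s_2s_1u_2\m s_2s_1s_2u_2\to*
\end{gathered}\tag{C2}\\[1ex]
\begin{gathered}
*\leftarrow s_1s_1u_2u_1\m s_1s_2u_1u_1\sim s_1s_2u_3u_1\m s_1s_3u_2u_1\\
\sim s_3s_1u_2u_1\m s_3s_2u_1u_1\sim s_3s_2u_3u_1\m s_3s_3u_2u_1\to*
\end{gathered}\tag{C3}\\[1ex]
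\begin{gathered}
121321\m212321\m213231\sim231213\m232123\m323123\\
\sim321323\m321232\m312132\sim132312\m123212\m123121\sim121321
\end{gathered}\tag{C4}\\[1ex]
\begin{gathered}
s_1s_2s_1u_3\m s_2s_1s_2u_3\m s_2s_1s_3u_2\sim s_2s_3s_1u_2\m s_2s_3s_2u_1\m s_3s_2s_3u_1\\
\sim s_3s_2u_1s_1\m s_3s_1u_2s_1\sim s_1s_3u_2s_1\m s_1s_2u_3s_1\sim s_1s_2s_1u_3
\end{gathered}\tag{C5}\\[1ex]
{*}\leftarrow a_2u_3s_1\sim a_2s_1u_3\m a_1s_2u_3\m a_1s_3u_2\sim s_1a_1u_2\to*\tag{C6}\\[1ex]
\begin{gathered}
*\leftarrow a_2s_1u_1\m a_1s_2u_1\m a_1s_1u_2\to*\\
*\leftarrow a_1s_2u_2\m a_2s_1u_2\m a_2s_2u_1\to*
\end{gathered}\tag{C7}\\[1ex]
{*}\leftarrow a_1s_2s_2u_3\m a_1s_2s_3u_2\m a_2s_1s_3u_2\sim a_2s_3s_1u_2\m a_2s_3s_2u_1\m a_3s_2s_2u_1\to*\tag{C8}\\[1ex]
{*}\leftarrow a_1x_2^ks_1u_1\m\cdots\m a_1s_1x_1^ku_1\to*\tag{E1}\\[1ex]
\begin{gathered}
*\leftarrow a_1s_2s_2x_1^ku_1\sim a_1s_2x_1^ks_2u_1\m a_1s_2x_1^ks_1u_2\\
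\m\cdots\m a_1s_2s_1x_2^ku_2\m a_2s_1s_1x_2^ku_2\to*
\end{gathered}\tag{E2}\\[1ex]
{*}\leftarrow\Delta_{k+1}\m a_1x_1^kx_2u_1\sim a_1x_2x_1^ku_1\m\Delta_{k+1}\to*\tag{E3}
\end{gather}}
Moreover, the following hold up to equivalence.
\begin{enumerate}
\item[(D)] Each relation of \eqref{r1}--\eqref{r3} commutes with sliding a dot from one end to the other of an undotted strand of its site.
\item[(B)] For $k\notin X$, sliding $o_k$ and then evaluating it is the same as evaluating it. For $k\in X$, sliding $o_k$ from the right of a crossing, cap or cup to its left gives the same result above it as below it. Under \textup{(B$'$)} this also holds for a dot.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the two branches of a critical branching with source $w$, expanding the rules \eqref{r5}. After the first step, at most one permitted rule applies to the leading term at each stage. So the branches trace out the corresponding cell, and by Lemma~\ref{formal} the choice of interchanges is immaterial. The fourteen words (D) give the fourteen pairs of a relation and an undotted strand. Any steps that follow a collapse are lighter than $w$.

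It remains to weigh the relations among words $\rhd$-below $w$. Those with smaller $(c,d)$ are combinations of local relations lighter than $\kappa(w)$. There are no others unless $w$ contains a bubble.

If it does, the others are interchanges, dot slides on open strands, and slides or evaluations of bubbles, all in words with smaller bubble labels. Apply $\kappa$ to the whole resolution. An interchange becomes an interchange, or zero if it moves the cup or a dot of a bubble. The remaining relations become the corresponding new ones, modulo relations with smaller $(c,d)$. All are then lighter than $\kappa(w)$, which gives (B). For (E3), the branches may end with the evaluation of $\Delta_{k+1}$. This becomes the evaluation of $o_{k+1}$, which is lighter than $\Delta_{k+1}$.

Only local relations were used, so strands may be added on either side.
\end{proof}

\emph{From now on we fix a weight $\omega>0$ and assume that all lighter words are coherent.} In particular, proper factors are coherent. We divide the words of weight $\omega$ into classes closed under moves, and treat these in turn.

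\subsection{Bubbles and dots}

\begin{lemma}\label{bubbles}
Words of weight $\omega$ containing a bubble letter are coherent.
\end{lemma}

\begin{proof}
We first prove (B) for a dot when $\mu(x,x)=1$ and $x\otimes o_k$ has weight at most $\omega$. The two paths differ by $xL-\mu(x,L)Lx$, where $L=\kappa(L_k)$. In a word of $L$, move the bubble letters to the far left and then to the top. The remaining factor is a power of $x$ if it is reduced, and otherwise has a path to $*$. By induction on weight, local relations lighter than $o_k$ therefore turn $L$ into a combination of words $y$ in dots and bubble letters. For these, $xy=\mu(x,y)yx$ follows from interchanges and $\mu(x,x)=1$.

Now define $\pi(w)$ by choosing a bubble letter $o_k$ of $w$. If $k\notin X$, evaluate it. If $k\in X$, slide it to the far left and collapse it to $b_k$. By squares, the choice of letter does not matter, and every edge whose site avoids some bubble letter is good.

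Suppose the site of $e$ contains $o_k$. If $k\notin X$, then $e$ is the evaluation, a slide (good by (B)), or an interchange (good by a prism). If $k\in X$, then $e$ is a step of some $\pi(w)$ or an interchange with a letter $g$. In the latter case, slide $o_k$ leftwards at both ends of $e$. This commutes with $e$ by prisms, except when $o_k$ passes $g$, where we use (B). If $g$ is a bubble letter, there is nothing to pass.
\end{proof}

From now on, words contain no bubble letters.

\begin{lemma}\label{dots}
Words of weight $\omega$ with a dot on an open strand are coherent.
\end{lemma}

\begin{proof}
Moves preserve the matching and the number of dots on each open strand. Using only these data, choose an endpoint $p$ of a dotted strand. Let $w^\circ$ be $w$ without the dot nearest to $p$. Sliding this dot along its strand to $p$, one letter at a time, is a path from $w$ to $xw^\circ$ or $w^\circ x$. Let $\pi(w)$ be this path, followed by a path from $w^\circ$ to its terminal.

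If the site of an edge $e$ contains the chosen dot, then $e$ or its reverse is the first step of such a path. Otherwise $e$ comes from an edge of $w^\circ$. Once the dot has reached $p$, this edge is good because $w^\circ$ is coherent. So it suffices to commute $e$ with the journey of the dot.

Outside the horizontal band occupied by the site, use squares. Each passage through the band follows an undotted strand. It commutes with $e$ by a prism if $e$ is an interchange or the strand misses the letters of the site, and by (D) otherwise.
\end{proof}

From now on, all dots of a word of weight $\omega$ lie on closed strands.

\subsection{Words without caps}

An edge is \emph{inner} if its site avoids the first letter, and a \emph{top} edge otherwise. We write $(r\mid y)$ for the top edge with site $r$ in the word $ry$. Suppose that inner edges are good. Then squares show that $(r\mid y)$ is good if $y$ is not reduced, and that otherwise its goodness depends on $y$ only through its shape.

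Let $y$ be a reduced word in crossings and cups. Two of its strands cross exactly when their endpoints alternate around the boundary. Call $i$ a \emph{descent} if the strands at the top points $i$ and $i+1$ cross or coincide. Equivalently, some word of the same shape begins with a letter in position $i$; this letter and the shape of the rest are then determined. The word $u_iy$ is always reduced, and $s_iy$ is reduced exactly when $i$ is not a descent. We use two facts.
\begin{enumerate}
\item[(F1)] If the top points $p<q$ are joined, there is a descent in $[p,q)$. Indeed, the left end of an innermost joined pair is one.
\item[(F2)] If no two in a run of consecutive top points are joined, their strands cross like those of a permutation, namely the one that orders their far ends.
\end{enumerate}

\begin{proposition}\label{capfree}
Words of weight $\omega$ without caps, or without cups, are coherent.
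\end{proposition}

\begin{proof}
These words have no closed strands, hence no dots. We use only squares, prisms and (C1)--(C5), so by flipping we may assume that there are no caps. Begin $\pi(gy)$ with a path from $y$ to its terminal. Then inner edges are good.

\emph{Non-reduced words.} If $y$ is reduced and $gy$ is not, then $g=s_i$ for a descent $i$ of $y$. Continue by inner edges until the second letter is in position $i$, and collapse. Thus a collapse $(s_ig\mid y)$ is good when $gy$ is reduced. If $y$ is reduced and $gy$ is not, then $g=s_i$ and $i$ is a descent of $y$, so (C1) applies. Hence all collapses are good.

Consider a move $(r\mid y)$ with $y$ reduced and $ry$ not. It is not a cup slide, and there are three cases.
\begin{enumerate}
\item[(a)] \emph{A braid move in positions $i,i+1$.} By (F1) and (F2), $i$ or $i+1$ is a descent of $y$. Use (C2).
\item[(b)] \emph{An interchange in which a crossing sits on a descent of $y$.} This crossing and a first letter of $y$ form the site of a collapse. Use the prism of that collapse with the other letter of $r$.
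\item[(c)] \emph{An interchange $s_is_j$, $i<j$, where $y$ joins $i$ to $j+1$ and $i+1$ to $j$.} We induct on $j-i$. If $j=i+2$, use (C3). If $y$ has a descent in $[i+2,j-2]$, use the prism of its letter with $r$; the other top edges are covered by (b). Otherwise, by (F1), the strand at $i+2$ crosses both of the given strands, so we may take $y=s_{i+1}s_iy'$. Use the prism of $s_j$ with the braid move on $s_is_{i+1}s_i$. Its other top edges are a braid move and an interchange $s_{i+1}s_j$, which are good by (a), (b) and induction.
\end{enumerate}

\emph{Reduced words.} Fix a shape. Call descents $i$ and $j\ge i+2$ \emph{twins} if they come from the same two strands, which then join $i$ to $j$ and $i+1$ to $j+1$. Up to inner edges, the top edges correspond to the pairs of descents that are not twins. The pair $\{i,i+1\}$ gives a cup slide if $i$ is joined to $i+2$, and a braid move otherwise. The other pairs give interchanges.

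Some descent $d$ has no twin. This is clear if there is no cup. Otherwise let $d+1$ be the leftmost top point that is the right end of a cup strand. Then $d$ is a descent, and it lies neither between two left ends nor between two right ends.

Take a terminal whose first letter is in position $d$, and complete $\pi$ using the edges $\{d,i\}$. For any other edge $\{i,j\}$ we need a cell whose only top edges are $\{i,j\}$, $\{d,i\}$ and $\{d,j\}$.

If no two of $d,i,j$ are adjacent, take a prism of interchanges.

If exactly one pair $\{p,p+1\}$ is adjacent, take the prism of its move with the third letter. For this, the third descent must not come from a crossing in the move. The crossings at $p$ and $p+1$ are excluded, since there are no twins among the three descents. In a braid move, the strands at $p$ and $p+2$ have non-adjacent far ends by (F2), so their crossing is excluded too.

Finally let the three descents be $p,p+1,p+2$. Among the points $p,\dots,p+3$, adjacent ones are not joined, since such a strand crosses nothing. Points at distance two are not joined either, since the other two points would then be joined as well, making $p$ and $p+2$ twins. If $p$ is joined to $p+3$, use (C5). Otherwise the four strands cross pairwise by (F2), and we use (C4).
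\end{proof}

\subsection{Global analysis}

It remains to treat the weights $\omega$ whose words contain both a cup and a cap.

\subsubsection{Triangular words}

A word is \emph{triangular} if all its cups lie above all its caps. It has no closed strands, so here it is undotted.

\begin{lemma}\label{tri}
There are paths $\tau(t)$, through triangular words, from each triangular word $t$ to its terminal, for which all edges among triangular words and $*$ are good.
\end{lemma}

\begin{proof}
Cut $t=t^+t^-$, with no cap in $t^+$ and no cup in $t^-$. If $t^-$ is not reduced, take it to $*$. Otherwise take it to $ht_0$, where $h$ consists of crossings and $t_0$ is a terminal whose through strands do not cross each other. The word $t_0$ and the shape of $h$ are determined. Now $t^+ht_0$ is reduced exactly when $t^+h$ is, and we take $t^+h$ to its terminal.

Edges in $t^-$ are good because $t^-$ is coherent. Edges in $t^+$ are good by squares and the coherence of $t^+h$. Moving the cut up past a crossing $g$ does not change the class of $\tau(t)$, since we may treat $gt^-$ by first going to $ght_0$ and then working inside $gh$. Every edge in question lies on one side of some cut.
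\end{proof}

The lemma applies equally to lighter undotted words.

\subsubsection{Lifting a cup}

A \emph{block} is a reduced word with one cup and no cap, whose through strands are undotted and do not cross each other. Its cup strand joins two top points $j<l$. Fix one block of each shape, taking $x_j^ku_j$ when $l=j+1$.

For each fixed block $U$ and each letter $g$ other than a cup, choose a path from $gU$ either to $*$ or to a word $U'y$, where $U'$ is a fixed block and $y$ has no cup. If $gU$ is lighter than $\omega$, such a path exists by coherence. The paths of weight $\omega$ are supplied in Section~\ref{sec:local}.

To \emph{lift} a word $w$, start from its highest cup and apply these paths to the letters above it, one at a time. This ends at $*$ or at a word $Uy$. In the second case continue with any path from $y$ to $*$ or to a triangular word, and then with $\tau$. Call the result $\pi^\uparrow(w)$. The path chosen in $y$ does not matter. Indeed, any two choices can be continued through triangular words to the terminal of $y$; the continuations are good by Lemma~\ref{tri}, and $y$ is coherent.

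An edge is \emph{hard} if its site is the whole word, or if it is $(r\mid U)$ with $U$ a block and no cup in $r$. Hard edges occur only in words with a single cup.

\begin{lemma}\label{lift}
An edge $e$ that is neither hard nor an interchange of two cups is good for $\pi^\uparrow$.
\end{lemma}

\begin{proof}
At any stage of the lifting, an edge below the current block commutes with the rest of the lifting by squares. It ends up inside the coherent factor $y$, unless the lifting reaches $*$. So such edges do not change the class of the remaining path. This settles the case where the site $r$ of $e$ lies below the highest cup.

If $r$ contains the highest cup, put $z=r$. If $r$ lies above it, lift until the block $U$ is directly under $r$; this commutes with $e$ by squares. If $*$ is reached on the way, then $e$ is good. Otherwise put $z=rU$.

As $e$ is not hard, $z$ is a proper factor, so it is coherent. It has a single cup. Lifting through $z$ from the ends of $e$ leads to $*$ or to words $U_iy_i$ with no cup in $y_i$, and $U_iy_i$ is reduced exactly when $y_i$ is. If $z$ is reduced, then $U_1=U_2$, and $y_1$ and $y_2$ have the same shape. If not, each $y_i$ has a path to $*$. In both cases, paths inside the $y_i$ complete $e$ and the liftings to a cell, and the first paragraph applies to these paths.
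\end{proof}

\begin{proposition}\label{many}
Words of weight $\omega$ with at least two cups and at least two caps are coherent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lift}, all edges other than interchanges of two cups are good for $\pi^\uparrow$. The flipped construction, which lowers the lowest cap, gives paths $\pi^\downarrow$ for which all edges other than interchanges of two caps are good. It suffices to show that $\pi^\uparrow\simeq\pi^\downarrow$.

Lifting the cups of $w$ one after another gives a path $p$ from $w$ to $t$, where $t$ is $*$ or a triangular word. Each edge of $p$ lies in a factor with one cup and at most one cap, so it is good for both families. From $t$, both families stay among triangular words. Hence $\pi^\uparrow(w)\simeq p\,\tau(t)\simeq\pi^\downarrow(w)$.
\end{proof}

\subsection{Local analysis}\label{sec:local}

\begin{proposition}\label{one}
The remaining words of weight $\omega$, with a single cup or a single cap, are coherent.
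\end{proposition}

\begin{proof}
Suppose there is a single cup. By Lemma~\ref{lift}, we need only supply the missing lifting paths and check the hard edges. Inner edges are not hard, so we may replace a block $U$ by any word of its shape. Let its cup strand join $j<l$. Then $s_pU$ is a block only for $p=j-1$ and $p=l$.

If $U$ is undotted and has a crossing, we can write $U=s_qU'$ for either $q\in\{j,l-1\}$. Here $U'$ is a block, but $s_{q\pm1}U'$ is not. A cap $a$ followed by $s_q$ is the site of exactly one edge. Let $g$ be a cap or a crossing beside both $a$ and $s_q$. In the prism of $g$ with $as_q$, all top edges but two lie over a cap or over $s_{q\pm1}U'$, and so are not hard. Therefore
\begin{equation}\label{P}
(ag\mid s_qU')\text{ is good}\iff(as_q\mid gU')\text{ is good.}
\end{equation}

\emph{1. At least two caps.} A hard edge is an interchange $(ag\mid U)$ of two caps. If $U$ has a crossing, its cup strand stays open, so it is undotted. At most one of $s_j$ and $s_{l-1}$ meets both caps. Applying \eqref{P} to the other leads to an edge that is not hard. If $U=x_j^ku_j$ and one cap $g$ is beside it, use the prism of $g$ with the site $aU$. What remains is the last cell of (C1).

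The flip of this case settles words with one cap and at least two cups. So we now assume that there is one cup and one cap.

\emph{2. Edges at a word $a_iU$.} If $U=x_j^ku_j$, this word is the site of one edge. Take that edge as the lifting path; it is then good.

Otherwise $U$ is undotted, and there are two top edges, with sites $a_is_j$ and $a_is_{l-1}$. Lift along the first, and then lift the word reached. That word is not a cap followed by a block, so its lifting uses only lighter paths. The first edge is now good, and we compare the second with it.
\begin{itemize}
\item Let $l\ge j+3$, so that $U$ can begin with $s_js_{l-1}$. If the cap is beside one of these two crossings, use \eqref{P}. Otherwise $l=j+3$ and $i=j+1$; use (C8).
\item Let $l=j+2$. For $i=j-1$ use (C6), for $i=j$ and $i=j+1$ use (C7), and for $i=j+2$ use the flip of (C6). For other $i$, use the prism of the cap with the cup slide on $U$.
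\end{itemize}

Let $(r\mid U)$ be any other hard edge. If $r$ contains a dot, this dot lies on a closed strand. The edge then slides it over the cap of a bubble, and (E3) applies. Otherwise $r$ consists of a cap and a crossing $s_p$, and by case 2 we may assume $p\notin\{j-1,l\}$ at both ends of the edge.

\emph{3. The edge is an interchange $a_is_p$.} One of the following applies.
\begin{itemize}
\item If $p\in\{j,l-1\}$, then $U$ can begin with a letter $g$ in position $p$. Use the prism of the cap with the collapse of $s_pg$.
\item If $U=x_j^ku_j$ and $p\ne j$, use the prism of $s_p$ with the site $a_iU$.
\item If $U=s_qU'$ with $s_q$ beside $s_p$, use \eqref{P}; the word $s_pU'$ is not a block.
\item Otherwise $(j,l)=(p-1,p+2)$. Then $s_pU$ can be written as $s_ps_{p-1}s_pu_{p+1}$ and as $s_ps_{p+1}s_pu_{p-1}$. The cap is beside one of these two braid moves, and their prism has no other hard edge.
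\end{itemize}

\emph{4. The edge is the collapse of $a_is_i$ or the slide $a_{i+1}s_i\m a_is_{i+1}$.} Let $I$ be $\{i\}$ or $\{i,i+1\}$ respectively. If $r$ is beside $U$, use the prism of $r$ with the first letter of $U$. Otherwise $I\subset[j,l)$. If $I=[j,l)$, use (E1) or (E2).

In the remaining case $U$ is undotted. Choose $t\in[j,l)\setminus I$ and write
\[U=hu_t,\qquad h=(s_j\cdots s_{t-1})(s_{l-1}\cdots s_{t+1}).\]
For $p\in I$, the word $a_ph$ is not reduced. The word $s_ph$ is either not reduced, or has the shape of $hs_{p'}$ with $s_{p'}$ beside $u_t$. So each end $as_phu_t$ of our edge has a path to $*$ that takes place above $u_t$. Either this path is inner, or it runs by inner edges to $ahs_{p'}u_t$ and then takes $ah$ to $*$. None of its edges is hard, because $s_{p'}$ crosses two through strands. The factor above $u_t$ is coherent, so these paths form a cell with our edge.
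\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). Empty words are coherent. Lemmas \ref{bubbles} and \ref{dots} and Propositions \ref{capfree}, \ref{many} and \ref{one} cover all words of weight $\omega$. So all words are coherent by induction, and Proposition~\ref{basis} applies to $F/J\cong\cC$.

(ii)$\Rightarrow$(iii). The order has the required properties by Proposition~\ref{order}, so every vector rewrites to a combination of irreducible words. By Proposition~\ref{normal} and (ii), two such combinations that are equal in $\cC$ are equal modulo interchange, since the relations of $B$ follow from interchanges. Hence $T$ is confluent, and the two sides of any relation of $S$ have a common reduction.

(iii)$\Rightarrow$(i). Choose traffic rules that give the stated orientations. The two branches are equal in $\cC$, so they have a common reduction. A permitted step applied to a word $\rhd$-below the source produces only words $\rhd$-below the source. Separating the steps on leading terms from the others gives a resolution.
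\end{proof}

\begin{remark}
By the last paragraph, ``resolvable'' may be replaced by ``confluent'' in (i), as in the introduction of \cite{BS}. If $S$ is invariant under the flip up to units, then the flip of a cell in Lemma~\ref{cells} is automatically a cell. So the shorter list given there for vertically symmetric systems also suffices.
\end{remark}

\section{Counterexamples}\label{sec:ex}

\subsection{An odd dot}

Take $\Bbbk=\mathbb Q$ with the super interchange law. Let $x$ be odd and $s,a,u$ even, and let $X=\{1\}$. Let all scalars be $1$, except that a dot slides through a cup or cap with scalar $-1$. Let all lower terms vanish, except for $L_1=x$.

Every branching of \cite{BS} is then $\rhd$-tamely preconfluent.
\begin{itemize}
\item In the non-affine and dot-slide branchings, and in the first two families of (E), both branches end in $0$ or in the same word with the same sign.
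\item Moving a dot around $\Delta_{k+1}$ multiplies it by $(-1)^k$. This is $1$ for $k=0$, and for $k>0$ the bubble evaluates to $0$.
\item The bubble-slide branchings are trivial for $k\ne1$. For $k=1$ they require $a(x_1+x_2)=0$, $(x_1+x_2)u=0$ and $s(x_1+x_2)=(x_1+x_2)s$. These follow from dot slides.
\end{itemize}
However, $x=1\otimes\Delta_1-\Delta_1\otimes1$ in $\cC$, and both terms on the right anticommute with $x$. So $x^2=0$, and $\cC$ is not of affine Brauer type. Thus (B$'$) cannot be omitted in general.

The examples of \cite{BS} are not affected. Only the odd nil-Brauer category has an odd dot. Its $L_k$ involve only bubbles and even powers of the dot, so (B$'$) follows from interchanges.

\subsection{The termination order}

The order of \cite{BS} is that of Proposition~\ref{order}, with two other statistics in place of the height. The first counts the crossings on the left legs of cups and caps. The second counts, for each crossing, the crossings met along its lower left leg. For both $a_2s_1u_3$ and $a_1s_2u_3$ these numbers are $1$ and $0$, and all other statistics agree. So the cap slide $a_2s_1u_3\to\lambda a_1s_2u_3+\cdots$ does not lower that order.

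\appendix
\section{Termination and normal forms}\label{app}

Here words contain no bubble letters and are taken up to interchange. We view them as plane diagrams: two words differ by interchanges exactly when their diagrams are isotopic through diagrams whose edges are nowhere horizontal \cite[Chapter~1]{JS}. Nothing in this appendix depends on the critical branchings.

\subsection{Termination}

\begin{lemma}
The rules \eqref{r1}, applied to leading terms of undotted words, admit no cycle.
\end{lemma}

\begin{proof}
Each crossing puts a mark on each of its two branches. A slide moves one mark from the left leg of a cup or cap to its right leg. A braid move makes one mark pass each of the two marks of each of its three crossings. At the middle crossing both passages are from left to right; at each of the other two they have opposite directions.

Repeat a cycle until every letter and mark returns to its own place. If no slide occurs, the net number of rightward passages is zero, whereas each braid move contributes $2$.

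So some mark slides. To return, it must go around a closed strand, passing every cup and cap from left to right. Let $\Sigma$ be the union of the strands on which this happens, oriented accordingly. The region of $\Sigma$ just above its lowest cup has winding number $1$. A region of maximal winding number is therefore bounded, and lies to the left of all its edges. Its highest point cannot be a cap, which would point leftwards. So it is a crossing whose two branches both point leftwards.

This crossing never slides, because a sliding mark lies on a branch pointing rightwards. Braid moves preserve the directions of its branches. Marks on $\Sigma$ make only forward turns, and on each of its strands some mark makes one. So the net number of leftward passages at the two marks of our crossing is positive. But each braid move contributes $0$ or $-2$ to it.
\end{proof}

The \emph{height} of a word is the greatest length of a sequence of such steps starting from the word with its dots erased. It is finite, since only finitely many words can be reached.

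\begin{proposition}\label{order}
Let $\succ$ be the lexicographic order on the following statistics:
\begin{enumerate}
\item[(1)] the pair $(c,d)$;
\item[(2)] the multiset of pairs \textup{(}depth of the surrounding region, number of dots\textup{)}, over the closed strands without crossings, pairs being ordered lexicographically;
\item[(3)] the number of cups and caps;
\item[(4)] the height;
\item[(5)] the total number of crossings, cups and caps that the dots have still to pass.
\end{enumerate}
Then $\succ$ is well-founded, and each step of $T$ replaces a word by smaller ones.
\end{proposition}

\begin{proof}
Each statistic takes values in a well-ordered set. Consider the terms with unchanged $(c,d)$. A bubble slide or evaluation removes a pair $(t,k)$ from (2). It adds or alters only pairs $(t,k')$ with $k'<k$ and pairs of depth $t-1$, so it lowers (2). The other rules preserve (2); for a braid move, note that a route through the triangle is no shorter than a route around it. Zigzags lower (3). The rules \eqref{r1} preserve (3) and lower (4). Dot slides preserve (3) and (4) and lower (5).
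\end{proof}

\subsection{Normal forms}

A word is \emph{irreducible} if no step of $T$ applies to it. The description of these words is due to \cite{BS}; we prove it by lifting cups.

A non-affine rule or a dot slide applies as soon as the letters of its source occur, joined by the same edges and with nothing inside the face they enclose. Indeed, letters at intermediate heights then lie to the left or right, and can be moved above or below.

\begin{lemma}\label{open}
An undotted irreducible word without closed strands is reduced, and is determined by its shape.
\end{lemma}

\begin{proof}
Let $U=s_{l-1}\cdots s_{j+1}u_j$, and place on it a crossing or cap in position $p$, where $j-1\le p\le l$. Then one of the following sources appears:
\[
\begin{array}{c|ccccc}
&p=j-1&p=j&j<p<l-1&j<p=l-1&p=l\\\hline
s_p&s_1u_2&s_1u_1\text{ or }s_1s_2u_1&s_1s_2s_1&s_1s_1&\text{none}\\
a_p&a_1u_2&\Delta_0\text{ or }a_1s_2u_1&a_1s_2s_1&a_1s_1&a_2u_1\text{ or }a_2s_1
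\end{array}
\]
The only exception, $s_lU$, again has the form $U$. So the highest cup of our word can be brought to the top, as such a block, by interchanges alone. Repeating this and flipping, we write the word as a product of blocks, then a word $h$ in crossings, then flipped blocks.

The left leg of a cup meets no crossing. For it would first meet the right leg of a higher block, giving the source $s_1u_2$. Hence the block with the rightmost left end can be moved to the top. By induction, the product of the blocks is reduced and determined by its shape. The same holds for the caps.

Finally, the first row of the table, applied to the strand starting at the bottom left of $h$, gives $h=(s_{l-1}\cdots s_1)(1\otimes h')$. By induction $h$ is reduced and determined by its permutation.
\end{proof}

\begin{proposition}\label{normal}
An irreducible word consists of bubbles with labels in $X$ on the far left, and a reduced word that is determined by its shape and has its dots at endpoints.
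\end{proposition}

\begin{proof}
All dots sit at the final endpoint of their strand or directly above a stop cup.

First let the word be connected and contain a closed strand. Write it so that each stop cup is the lowest letter of its strand. Setting aside the dots at endpoints, it has the form $v\,x_t^ku_t\,y$, where $u_t$ is the highest stop cup and $v$ has no dots and no closed strands. By Lemma~\ref{open}, $v$ is reduced. It joins its adjacent bottom points $t$ and $t+1$, necessarily by a cap that crosses nothing. By connectedness, the word is a bubble.

In general, a component with nothing in its bounded faces admits no non-affine rule or dot slide on its own. So an innermost closed component is a bubble. It lies in the leftmost region and has its label in $X$, since otherwise it could be slid or evaluated. It follows that no bounded face contains a component, and hence that all closed strands are such bubbles. Move them to the far left, and apply Lemma~\ref{open} to the rest.
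\end{proof}

\begin{thebibliography}{GGM}
\bibitem[Ba]{Ba} S.~Barbier, \emph{Diagram categories of Brauer type}, arXiv:2406.18436.
\bibitem[BS]{BS} S.~Barbier and L.~Schelstraete, \emph{Monoidal Gröbner systems and categories of affine Brauer type}, arXiv:2609.25159.
\bibitem[Be]{Be} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.
\bibitem[De]{De} P.~Deligne, \emph{Action du groupe des tresses sur une catégorie}, Invent. Math. 128 (1997), 159--175.
\bibitem[DV]{DV} A.~Delpeuch and J.~Vicary, \emph{Normalization for planar string diagrams and a quadratic equivalence algorithm}, Log. Methods Comput. Sci. 18 (2022), Paper 10.
\bibitem[El]{El} B.~Elias, \emph{A diamond lemma for Hecke-type algebras}, Trans. Amer. Math. Soc. 375 (2022), 1883--1915.
\bibitem[GGM]{GGM} S.~Gaussent, Y.~Guiraud and P.~Malbos, \emph{Coherent presentations of Artin monoids}, Compos. Math. 151 (2015), 957--998.
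\bibitem[GLM]{GLM} S.~Gaussent, Z.~Liu and P.~Malbos, \emph{Diagrammatic bases from stratified normalization}, arXiv:2609.36020.
\bibitem[HMP]{HMP} Z.~Hamaker, E.~Marberg and B.~Pawlowski, \emph{Involution words II: braid relations and atomic structures}, arXiv:1601.02269.
\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{The geometry of tensor calculus, I}, Adv. Math. 88 (1991), 55--112.
\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types B, C, D}, Math. Z. 293 (2019), 503--550.
\bibitem[SS]{SS} S.~V~Sam and A.~Snowden, \emph{The representation theory of Brauer categories I: triangular categories}, arXiv:2006.04328.
\bibitem[Sc]{Sc} L.~Schelstraete, \emph{Rewriting modulo in diagrammatic algebras and application to categorification}, Adv. Math. 502 (2026), 111198.
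\bibitem[SOK]{SOK} C.~Squier, F.~Otto and Y.~Kobayashi, \emph{A finiteness condition for rewriting systems}, Theoret. Comput. Sci. 131 (1994), 271--294.
\bibitem[Ti]{Ti} J.~Tits, \emph{A local approach to buildings}, in: The Geometric Vein, Springer, 1981, 519--547.
\end{thebibliography}

\end{document}
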